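\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\CC}{\mathcal C}
\newcommand{\CO}{\mathcal O}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\Ce}{\mathrm{Ce}}
\newcommand{\hG}{h_{\mathrm{GS}}}
\newcommand{\hF}{h_{\mathrm{Fal}}}
\newcommand{\hN}{h_{\mathrm{NT}}}
\newcommand{\amp}{\mathrm{amp}}
\newcommand{\pair}[1]{\langle #1\rangle_{\mathrm{BB}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

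\begin{document}

\title{Heights of Ceresa and Gross--Schoen cycles in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Zhang bounded the heights of Ceresa and Gross--Schoen cycles from below by the Faltings height, on a dense open subset of the moduli space of curves of genus $g\ge3$ over $\Q$. We extend this subset to an open subscheme over $\Z$ which is dense in the fiber at every prime, and on which the bound holds over all function fields. There is no error term, and one constant serves for all characteristics. The Northcott property over global function fields follows. The best constant over $\Qb$ is both the infimum and the limit of the best constants in characteristic $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The N\'eron--Tate height of an abelian variety over a global field is non-negative and has the Northcott property. The same proofs work for number fields and for function fields over finite fields.

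Beilinson \cite{Be} and Bloch \cite{Bl} extended the height pairing to homologically trivial cycles of higher codimension, and a similar positivity is expected there. For such cycles the available methods depend on the ground field. Over a complex function field one has the Hodge--Riemann relations. Over number fields, Gao and Zhang \cite{GZ} obtained a height inequality and a Northcott property for Ceresa and Gross--Schoen cycles. Their proof rests on period maps, o-minimality and the Ax--Schanuel theorem, so it cannot be repeated in characteristic $p$.

The aim of this paper is to show that their theorem nevertheless holds in \emph{every} characteristic, for every genus $g\ge3$, and with no loss in the constant.

\subsection{Ceresa cycles and Gross--Schoen cycles}
Let $C$ be a smooth projective curve of genus $g\ge3$ and let $e\in\Pic^1(C)$. Embed $C$ in its Jacobian by $x\mapsto x-e$. The Ceresa cycle \cite{Ce} is $\Ce(C,e)=C-[-1]_*C$. The Gross--Schoen cycle $\GS(C,e)$ is the modified small diagonal of $C^3$ with base point $e$ \cite{GS}. Both are homologically trivial.

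By a \emph{function field} we mean the function field of a curve over an arbitrary field. Suppose that $C$ is defined over a number field or a function field. Choose $\xi\in\Pic^1(C)$ with $(2g-2)\xi=\omega_C$, and put
\[
\hG(C):=\pair{\GS(C,\xi),\GS(C,\xi)}.
\]
This number does not depend on $\xi$. Zhang \cite[Thm.~1.3.1 and 1.5.6]{Zh10} proved that
\begin{equation}\label{EqBasePoint}
\begin{aligned}
\pair{\GS(C,e),\GS(C,e)}&=\hG(C)+a_g\,\hN(e-\xi),\\
\pair{\Ce(C,\xi),\Ce(C,\xi)}&=b_g\,\hG(C),
\end{aligned}
\end{equation}
where $\hN$ is the N\'eron--Tate height and $a_g,b_g>0$ depend only on $g$.

Let $M_g$ be the coarse moduli scheme of smooth curves over $\Z$, and let $\hF$ be the stable Faltings height. By \cite[Thm.~1.1]{GZ}, there are a dense open subset $V\subseteq M_{g,\Q}$ and numbers $\epsilon,c>0$ such that
\begin{equation}\label{EqGZ}
\hG(C)\ge\epsilon\,\hF(C)-c\qquad\text{for all }C\in V(\Qb).
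\end{equation}
The largest $V$ for which such $\epsilon$ and $c$ exist is the \emph{ample locus} $M_g^{\amp}$.

Several related results are known in characteristic zero. The height $\hG$ is non-negative over complex function fields \cite{Zh10b}, where de Jong and Shokrieh \cite{dJS} express it as a curvature integral. Hain \cite{Ha} proved that the Ceresa normal function has maximal rank. Dong \cite{Do} proved that the adelic line bundle of \cite{GZ} is geometrically nef.

In positive characteristic, Fakhruddin \cite{Fa} extended Ceresa's non-triviality theorem to the generic curve. Yamaki \cite{Ya} studied the positivity of $\hG$ in genus three under conditions on the reduction graphs. Yuan \cite{Yu} compared the self-intersection of the admissible dualizing sheaf with $\hF$ in all characteristics; $\hG$ is obtained from a multiple of that self-intersection by \emph{subtracting} local terms.

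\subsection{Main results}
We say that a curve \emph{lies in} a subset of $M_g$ if its moduli point does.

\begin{thm}\label{ThmMain}
Let $g\ge3$. There exist an open subscheme $U\subseteq M_g$ and a number $\epsilon>0$ with the following properties.
\begin{enumerate}
\item[(i)] $U_\Q=M_g^{\amp}$, and $U_{\F_p}$ is dense in $M_{g,\F_p}$ for every prime $p$.
\item[(ii)] Let $K$ be a function field of any characteristic, and let $C/\overline K$ lie in $U$. Then, for all $e\in\Pic^1(C)$,
\begin{align*}
\pair{\GS(C,e),\GS(C,e)}&\ge\epsilon\bigl(\hF(C)+\hN(e-\xi)\bigr),\\
\pair{\Ce(C,\xi),\Ce(C,\xi)}&\ge\epsilon\,\hF(C).
\end{align*}
\end{enumerate}
\end{thm}

Together with \eqref{EqGZ}, this gives a height inequality over all global fields, with a single $U$ and a single $\epsilon$.

\begin{cor}\label{CorNorthcott}
Let $U$ be as in Theorem~\ref{ThmMain} and let $K$ be a function field.
\begin{itemize}
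\item[-] (Positivity) If $C/\overline K$ lies in $U$ and is not isotrivial, then $\GS(C,e)$ and $\Ce(C,\xi)$ have positive height. In particular they have infinite order in the Chow group.
\item[-] (Northcott property) Assume that $K$ has finite constant field, and fix $d,T>0$. Up to $\overline K$-isomorphism, only finitely many pairs $(C,e)$ with $C$ in $U$ are defined over an extension of $K$ of degree at most $d$ and satisfy $\pair{\GS(C,e),\GS(C,e)}\le T$. The same holds for curves $C$ and the height of $\Ce(C,\xi)$.
\end{itemize}
\end{cor}

Theorem~\ref{ThmMain} comes from an equivalence which preserves both the open set and the constant. For a dense open $V\subseteq M_{g,\Q}$, let $V_\Z\subseteq M_g$ be the complement of the closure of $M_{g,\Q}\setminus V$.

\begin{thm}\label{ThmEquivalence}
Let $g\ge3$, let $V\subseteq M_{g,\Q}$ be dense and open, and let $\epsilon_0>0$. The following statements are equivalent, each being required for all $\epsilon\in(0,\epsilon_0)$.
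\begin{enumerate}
\item[(a)] There is a number $c$ such that $\hG\ge\epsilon\hF-c$ on $V(\Qb)$.
\item[(b)] There is an open $U\subseteq M_g$, dense in every fiber and with $U_\Q=V$, such that $\hG\ge\epsilon\hF$ on $U(\overline K)$ for every function field $K$.
\item[(c)] For infinitely many primes $p$, one has $\hG\ge\epsilon\hF$ on $V_\Z(\overline{\F_p(t)})$.
\end{enumerate}
\end{thm}

We can also identify the best constant that is uniform in the characteristic. Let $\epsilon_g$ be the supremum of the numbers $\epsilon$ for which \eqref{EqGZ} holds with some $V$ and $c$. Let $\epsilon_g(p)$ be the supremum of the numbers $\epsilon$ such that $\hG\ge\epsilon\hF$ on the $\overline{\F_p(t)}$-points of some dense open subset of $M_{g,\F_p}$.

\begin{thm}\label{ThmConstants}
Let $g\ge3$. Then $\epsilon_g(p)\ge\epsilon_g>0$ for every prime $p$, and
\[
\lim_{p\to\infty}\epsilon_g(p)=\epsilon_g.
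\]
\end{thm}

\begin{remark}
The inequality \eqref{EqGZ} is an input to our proof. One would also like to take $c=0$ over number fields, after shrinking $V$. We do not prove this; \S\ref{SectionDiscussion} shows only that the finite places contribute nothing to $c$. We also do not compute $\epsilon_g$, and we do not claim that $U_{\F_p}$ is the largest possible open set.
\end{remark}

\subsection{Sketch of proof}
Put
\[
\kappa=\frac{6(2g+1)}{g-1}.
\]
Over a function field, Zhang's formula reads $\hG=\kappa\bigl(\hF-\sum_v\lambda(\Gamma_v)\bigr)$. Here $\Gamma_v$ is the reduction graph at $v$, and $\lambda$ is an invariant of graphs which is not linear in the edge lengths.

Let $H$ be the Hodge line bundle on the stack $\Mb_g$ of stable curves over $\Z$. A section of a power of $H$ is called a Teichm\"uller modular form. The height inequality follows once we have such a form which vanishes to a high enough order along every degeneration.

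\begin{thm}[Theorem~\ref{ThmForm}]
Let $0<\epsilon<\epsilon_g$ be rational. There is a form $s\in H^0(\Mb_g,H^{\otimes n})$, for some $n\ge1$, which is non-zero modulo every prime and satisfies
\[
(\kappa-\epsilon)\ord(s)\ge n\kappa\,\lambda(\Gamma)
\]
for every smooth curve with stable reduction over a discrete valuation ring, where $\Gamma$ is the reduction graph.
\end{thm}

In characteristic zero we extract $s$ from \eqref{EqGZ}, using Yuan's adelic line bundle \cite{Yu} and the duality theorem of \cite{BDPP}. The link between height inequalities and bigness is due to Yuan and Zhang \cite[\S5.3]{YZ}. We redo it here because we need to keep track of the constant.

Semicontinuity alone does not carry bigness to a given prime. An adelic line bundle is a limit of line bundles on blow-ups, and the fibers of these blow-ups may have extra components which carry all the sections. We work instead on $\Mb_g$ itself. There the required vanishing says that certain monomials in the smoothing parameters of the nodes do not occur in $s$. This condition survives both division by $p$ and reduction modulo $p$. The irreducibility of $\Mb_{g,\F_p}$ \cite{DM} then finishes the argument. The idea is modelled on the $q$-expansion principle; see Ichikawa \cite{Ic} for expansions of Teichm\"uller modular forms.

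\subsection{Organization of the paper}
In \S\ref{SectionGraphs} we express the height through reduction graphs. In \S\ref{SectionAdelic} we pass between height inequalities and sections in characteristic zero. Orders of vanishing are moved to other characteristics in \S\ref{SectionArcs}, and the form $s$ is constructed in \S\ref{SectionForm}. The main results are proved in \S\ref{SectionProof}. We return to number fields in \S\ref{SectionDiscussion}.

\section{Gross--Schoen heights and reduction graphs}\label{SectionGraphs}
This section recalls the height formula over function fields and draws two consequences from it.

\subsection{The height formula}
Our inequalities over function fields are homogeneous, so they are unaffected by finite extensions and by extensions of the constant field. We may therefore assume that $K=k(B)$, with $k$ algebraically closed and $B$ smooth and projective, and that $C$ extends to a stable curve $\CC\to B$. Then $\hF(C)=\deg H|_B$.

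A power of $H$ is the pull-back of an ample line bundle on the minimal compactification of the moduli space of principally polarized abelian varieties \cite[Thm.~V.2.3]{FC}. By Torelli's theorem, $\hF(C)\ge0$, with equality exactly when $C$ is isotrivial.

For $v\in B(k)$, let $\Gamma_v$ be the dual graph of $\CC_v$. Each vertex is labelled by the genus of its component, and the length of an edge is the thickness of its node. Write $\ell(\Gamma)$ for the total length, and $\varepsilon_{\mathrm Z}(\Gamma)$ and $\varphi(\Gamma)$ for the invariants of \cite{Zh93} and \cite{Zh10}. Let $\omega_a$ be the admissible dualizing sheaf. By \cite[Thm.~1.3.1]{Zh10} and Noether's formula,
\[
\hG=\frac{2g+1}{2g-2}\,\omega_a^2-\sum_v\varphi(\Gamma_v),\qquad
12\hF=\omega_a^2+\sum_v\bigl(\varepsilon_{\mathrm Z}(\Gamma_v)+\ell(\Gamma_v)\bigr).
\]
Eliminating $\omega_a^2$ gives
\begin{equation}\label{EqHeightFormula}
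\hG(C)=\kappa\Bigl(\hF(C)-\sum_v\lambda(\Gamma_v)\Bigr),\qquad
\lambda:=\frac{\varphi}{\kappa}+\frac{\varepsilon_{\mathrm Z}+\ell}{12}.
\end{equation}
We use three properties of $\lambda(\Gamma)$. It depends only on the labelled metric graph, it is homogeneous of degree one in the lengths, and it is non-negative \cite[Thm.~2.13]{Ci}.

\subsection{Families and arcs}
Let $R$ be $\Q$ or $\Z[1/N]$. A \emph{family} $(X,D,\CC)$ over $R$ consists of
\begin{itemize}
\item[-] a smooth proper scheme or Deligne--Mumford stack $X$ over $R$,
\item[-] a divisor $D\subseteq X$ with normal crossings relative to $R$,
\item[-] a stable curve $\CC\to X$ of genus $g$, smooth over $X^\circ:=X\setminus D$.
\end{itemize}
By \cite[Thm.~5.2]{DM}, the stack $\Mb_g$ with its boundary is a family over $\Z$.

An \emph{arc} is a morphism $\gamma\colon\Spec A\to X$ whose generic point maps to $X^\circ$, where $A$ is a complete discrete valuation ring with algebraically closed residue field. Its \emph{characteristic} is that of the residue field. Let $\Gamma_\gamma$ be the reduction graph of $\gamma^*\CC$. For $0<\epsilon<\kappa$ and $s\in H^0(X,H^{\otimes n})$ with $n\ge1$, we consider the condition
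\begin{equation}\label{EqVanishing}
(\kappa-\epsilon)\ord_\gamma(s)\ge n\kappa\,\lambda(\Gamma_\gamma).
\end{equation}

\begin{lemma}\label{LemmaSectionToHeight}
Assume that \eqref{EqVanishing} holds for all arcs. Then $\hG(C)\ge\epsilon\hF(C)$ for every curve $C$ over a function field $K$ given by a $\overline K$-point of $X^\circ$ at which $s\ne0$.
\end{lemma}
\begin{proof}
After a finite extension, the point extends to a morphism $B\to X$. Summing \eqref{EqVanishing} over the points of $B$ gives $(\kappa-\epsilon)\,n\hF(C)\ge n\kappa\sum_v\lambda(\Gamma_v)$. Now apply \eqref{EqHeightFormula}.
\end{proof}

\begin{lemma}\label{LemmaSpread}
Let $B$ be a smooth projective connected curve over an algebraically closed field $\Omega$ of characteristic zero, and let $\CC\to B$ be a generically smooth stable curve. There is a model $\CC_S\to B_S$ over a finitely generated subring $S\subseteq\Omega$ such that all geometric fibers over $\Spec S$ are generically smooth and have the same $\hF$ and $\hG$ as $\CC\to B$.
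\end{lemma}
\begin{proof}
Let $\Sigma\subseteq\CC$ be the singular scheme of $\CC\to B$, defined by the first Fitting ideal of $\Omega^1_{\CC/B}$. It is finite, its formation commutes with base change, and its length at a node is the thickness of that node.

Take a model with $B_S$ smooth and $\CC_S$ stable. After enlarging $S$, we may arrange the following.
\begin{itemize}
\item[-] The points of $B$ with singular fiber extend to disjoint sections, and so do the nodes above them.
\item[-] The scheme $\Sigma_S$ is a disjoint union of finite flat $S$-schemes, one along each node.
\item[-] The normalized components of the singular fibers extend to smooth curves with geometrically connected fibers.
\end{itemize}
Then all geometric fibers have the same reduction graphs. The degree of $H$ is constant on $\Spec S$, so \eqref{EqHeightFormula} gives the claim.
\end{proof}

\section{The adelic line bundle in characteristic zero}\label{SectionAdelic}
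The goal of this section is to relate height inequalities to sections satisfying \eqref{EqVanishing}.

We fix a family $(X,D,\CC)$ over $\Q$, where $X$ is an integral projective scheme of positive dimension. We assume that $X^\circ\to M_{g,\Q}$ is generically finite onto its image, so that $H$ is big on $X$.

Every irreducible subvariety of $M_{g,\Q}$ of positive dimension is dominated by such a family. Indeed, the moduli scheme of curves with level $3$ structure has a projective compactification carrying a stable curve \cite[\S2.24]{dJ}. One takes the closure of a component of the preimage of the subvariety, and resolves singularities.

We write $h_L$ for a Weil height attached to a $\Q$-line bundle $L$, and we omit pull-backs from the notation. The function $h_D$ is bounded below on $X^\circ(\Qb)$.

\subsection{Approximation by models}
We use the following construction of Yuan \cite[\S\S3.2--3.3]{Yu}. On $X^\circ$ there is an adelic $\Q$-line bundle over $\Z$,
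\[
\overline G=\frac{2g+1}{2g-2}\langle\overline\omega_a,\overline\omega_a\rangle-\CO(\overline\Phi),
\]
whose height function is $\hG$. On geometric parts one has
\[
12H=\langle\overline\omega_a,\overline\omega_a\rangle+\CO(\Delta+E).
\]
Here $\Delta$ is the pull-back of the boundary of $\Mb_g$, while $E$ and $\Phi$ are adelic divisors which are trivial on $X^\circ$. Along an arc $\gamma$ of characteristic zero, the multiplicities of $\Delta$, $E$ and $\Phi$ are $\ell(\Gamma_\gamma)$, $\varepsilon_{\mathrm Z}(\Gamma_\gamma)$ and $\varphi(\Gamma_\gamma)$.

Similarly, $\hF$ is the height function of an adelic line bundle with geometric part $H$ \cite[\S2.6.2]{YZ}.

\begin{prop}\label{PropModels}
For every rational $\delta>0$ there exist a smooth projective variety $X_\delta$, a birational morphism $X_\delta\to X$ which is an isomorphism over $X^\circ$, and a $\Q$-divisor $\Lambda_\delta$ on $X_\delta$ supported outside $X^\circ$, with the following properties. For every arc $\gamma$ of characteristic zero,
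\begin{equation}\label{EqModelLocal}
|\ord_\gamma\Lambda_\delta-\lambda(\Gamma_\gamma)|\le\delta\ord_\gamma D.
\end{equation}
On $X^\circ(\Qb)$,
\begin{equation}\label{EqModelHeight}
|\hG-\kappa h_{H-\Lambda_\delta}|\le\delta h_D+O(1),\qquad |\hF-h_H|\le\delta h_D+O(1).
\end{equation}
\end{prop}
\begin{proof}
By the two displayed formulas, the geometric part of $\overline G$ is $\kappa(H-\Lambda)$ with $\Lambda=\Phi/\kappa+(\Delta+E)/12$. The multiplicity of $\Lambda$ along $\gamma$ is $\lambda(\Gamma_\gamma)$.

By the definition of adelic line bundles \cite[\S2.5]{YZ}, there are Hermitian $\Q$-line bundles on projective models whose difference with $\overline G$ lies between $\pm\delta'\overline D$, for arbitrarily small $\delta'>0$. Here $\overline D$ is a fixed arithmetic boundary divisor with generic fiber $D$. After resolving singularities, the generic fiber of such a model has the form $\kappa(H-\Lambda_\delta)$. For small $\delta'$ we obtain \eqref{EqModelLocal} and the first part of \eqref{EqModelHeight}. The second part follows in the same way from the adelic Hodge bundle.
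\end{proof}

Fix these models. For rational $\epsilon>0$, define two $\Q$-line bundles on $X_\delta$ by
\[
N^\pm(\epsilon,\delta):=(\kappa-\epsilon)H-\kappa\Lambda_\delta\pm(\kappa+1+\epsilon)\,\delta D.
\]
By \eqref{EqModelHeight}, on $X^\circ(\Qb)$ we have
\begin{equation}\label{EqSandwich}
h_{N^-(\epsilon,\delta)}-O(1)\le\hG-\epsilon\hF\le h_{N^+(\epsilon,\delta)}+O(1).
\end{equation}
Now let $B$ be a smooth projective curve over an algebraically closed field of characteristic zero, and let $B\to X_\delta$ send the generic point to $X^\circ$. By \eqref{EqHeightFormula} and \eqref{EqModelLocal}, the resulting curve $C$ over the function field of $B$ satisfies
\begin{equation}\label{EqDegreeBound}
\hG(C)-\epsilon\hF(C)\le\deg N^+(\epsilon,\delta)|_B.
\end{equation}

\subsection{Height inequalities and sections}
Consider the condition
\begin{equation}\tag{$P_\epsilon$}
N^+(\epsilon,\delta)\text{ is pseudo-effective for every rational }\delta>0.
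\end{equation}

\begin{lemma}\label{LemmaPsef}
Let $W\subseteq X^\circ$ be dense and open. Each of the following implies $(P_\epsilon)$.
\begin{enumerate}
\item[(i)] The function $\hG-\epsilon\hF$ is bounded below on $W(\Qb)$.
\item[(ii)] One has $\hG\ge\epsilon\hF$ on $W(\overline{\Q(t)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that some $N^+(\epsilon,\delta)$ is not pseudo-effective. By \cite[Thm.~0.2]{BDPP}, it has negative degree on a family of curves covering a geometric component of $X_\delta$. Chow varieties are defined over $\Qb$, so there is such a curve $B$ over $\Qb$ which meets $W$.

The height $h_{N^+(\epsilon,\delta)}$ is unbounded below on $(B\cap W)(\Qb)$. By \eqref{EqSandwich} this contradicts (i). Applying \eqref{EqDegreeBound} to the normalization of $B$ contradicts (ii).
\end{proof}

\begin{lemma}\label{LemmaBig}
Let $0<\epsilon<\epsilon_1$ be rational, and assume $(P_{\epsilon_1})$. Then:
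\begin{enumerate}
\item[(i)] $\hG-\epsilon\hF$ is bounded below on the $\Qb$-points of a dense open subset of $X^\circ$;
\item[(ii)] $\epsilon<\kappa$, and for some $n\ge1$ there is a non-zero $s\in H^0(X,H^{\otimes n})$ satisfying \eqref{EqVanishing} for all arcs of characteristic zero.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\[
N^-(\epsilon,\delta)=N^+(\epsilon_1,\delta)+\bigl((\epsilon_1-\epsilon)H-(2\kappa+2+\epsilon+\epsilon_1)\,\delta D\bigr).
\]
The last bracket is pulled back from $X$, where $H$ is big. Hence it is big for small $\delta$. Fix such a $\delta$. Then $N^-(\epsilon,\delta)$ is big, so its height is bounded below on a dense open subset. Part (i) follows from \eqref{EqSandwich}.

Write $N^-(\epsilon,\delta)=(\kappa-\epsilon)H-F$, where $F=\kappa\Lambda_\delta+(\kappa+1+\epsilon)\delta D$. By \eqref{EqModelLocal},
\[
\ord_\gamma F\ge\kappa\lambda(\Gamma_\gamma)\ge0
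\]
for all arcs of characteristic zero. In particular $F$ is effective, and bigness forces $\epsilon<\kappa$.

For sufficiently divisible $m$, choose a non-zero section of $mN^-(\epsilon,\delta)$, and put $n=m(\kappa-\epsilon)$. It is a section $s$ of $H^{\otimes n}$ on $X_\delta$ which vanishes along $mF$. Since $X$ is normal, $s$ comes from $X$. Every arc of $X$ lifts to $X_\delta$, and so $\ord_\gamma(s)\ge m\kappa\lambda(\Gamma_\gamma)$. This is \eqref{EqVanishing}.
\end{proof}

\section{Orders of vanishing in positive characteristic}\label{SectionArcs}
In this section we show that \eqref{EqVanishing} only has to be checked in characteristic zero.

\begin{prop}\label{PropTransfer}
Let $(X,D,\CC)$ be a family over $\Z[1/N]$ and let $s\in H^0(X,H^{\otimes n})$. For every arc $\gamma$ of $X$ there is an arc $\gamma'$ of characteristic zero with
\[
\Gamma_{\gamma'}=\Gamma_\gamma\qquad\text{and}\qquad\ord_{\gamma'}(s)\le\ord_\gamma(s).
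\]
In particular, if \eqref{EqVanishing} holds for all arcs of characteristic zero, then it holds for all arcs.
\end{prop}
\begin{proof}
Let $\gamma\colon\Spec A\to X$ be an arc whose residue field $k$ has characteristic $p>0$, and let $x\in X(k)$ be its closed point. The ring $A$ is canonically an algebra over the Witt ring $W(k)$. So $\gamma$ factors through a local homomorphism $\widehat\CO\to A$, where $\widehat\CO$ is the complete local ring of $X_{W(k)}$ at $x$. Since $X$ is smooth and $D$ has relative normal crossings, we can write
\[
\widehat\CO=\CO_0[[t_1,\dots,t_r]],\qquad\CO_0=W(k)[[t_{r+1},\dots,t_d]],
\]
with $D$ given by $t_1\cdots t_r=0$. Put $a_i=\ord_\gamma(t_i)$ for $1\le i\le r$. These are positive integers, and we write $a=(a_1,\dots,a_r)$.

\smallskip\noindent\emph{The graph of $\gamma$.}
At a node $\nu$ of $\CC_x$, the curve has formal equation $yz=q_\nu$, with $q_\nu$ in the maximal ideal of $\widehat\CO$. The curve is smooth outside $D$, so $q_\nu$ is a unit in $\widehat\CO[1/t_1\cdots t_r]$. Since $\widehat\CO$ is factorial,
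\[
q_\nu=(\text{unit})\cdot t^{m_\nu}\qquad\text{with }0\ne m_\nu\in\Z_{\ge0}^r.
\]
Thus $\Gamma_\gamma$ is the dual graph of $\CC_x$, with length $m_\nu\cdot a$ on the edge $\nu$.

\smallskip\noindent\emph{The arc $\gamma'$.}
Let $u_1,\dots,u_r$ be independent variables, and let $\Omega$ be an algebraic closure of $\operatorname{Frac}(\CO_0)(u_1,\dots,u_r)$. This field has characteristic zero. Since all $a_i$ are positive, there is a homomorphism of $\CO_0$-algebras
\[
\widehat\CO\longrightarrow\Omega[[\tau]],\qquad t_i\longmapsto u_i\tau^{a_i}.
\]
It defines an arc $\gamma'$, whose closed point lies over the generic point of the subscheme $\Spec\CO_0=\{t_1=\dots=t_r=0\}$.

Every $q_\nu$ vanishes on this subscheme. So every node of $\CC_x$ extends to a section of nodes over $\CO_0$. Separating the branches along these sections gives a smooth proper curve over the strictly henselian ring $\CO_0$. Hence all geometric fibers of $\CC$ over $\CO_0$ have the same labelled dual graph. The thickness of $\nu$ along $\gamma'$ is again $m_\nu\cdot a$. Therefore $\Gamma_{\gamma'}=\Gamma_\gamma$.

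\smallskip\noindent\emph{The orders.}
Trivialize $H$ over $\widehat\CO$ and expand
\[
s=\sum_{\alpha\in\Z_{\ge0}^r}s_\alpha t^\alpha,\qquad s_\alpha\in\CO_0.
\]
Then $\gamma'^*s=\sum_\alpha s_\alpha u^\alpha\tau^{\alpha\cdot a}$. The $u_i$ are independent over $\CO_0$, so no cancellation occurs, and
\[
\ord_{\gamma'}(s)=\min\{\alpha\cdot a:s_\alpha\ne0\}.
\]
On the other hand, each non-zero term $s_\alpha t^\alpha$ has order at least $\alpha\cdot a$ along $\gamma$. Hence $\ord_\gamma(s)\ge\ord_{\gamma'}(s)$.
\end{proof}

\section{A Teichm\"uller modular form over $\Z$}\label{SectionForm}
We now construct the form which handles all primes at once.

\begin{thm}\label{ThmForm}
Let $g\ge3$ and let $0<\epsilon<\epsilon_g$ be rational. Then $\epsilon<\kappa$, and for some $n\ge1$ there is a form $s\in H^0(\Mb_g,H^{\otimes n})$ such that:
\begin{enumerate}
\item[(i)] $s$ satisfies \eqref{EqVanishing} for every arc of $\Mb_g$;
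\item[(ii)] the open set $\{s\ne0\}$ is dense in $\Mb_{g,\F_p}$ for every prime $p$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $X^\circ$ be a connected component of the moduli scheme over $\Q$ of smooth curves with level $3$ structure. It is finite \'etale, say of degree $m$, over the open stack $\mathcal M_{g,\Q}$ of smooth curves. Complete it to a family $(X,D,\CC)$ as in \S\ref{SectionAdelic}.

Choose a rational $\epsilon_1$ with $\epsilon<\epsilon_1<\epsilon_g$. Since $\hF$ is bounded below on $M_g(\Qb)$, the inequality \eqref{EqGZ} holds with $\epsilon_1$ on some dense open set. Lemmas~\ref{LemmaPsef}(i) and \ref{LemmaBig}(ii) show that $\epsilon<\kappa$. They also give a non-zero section $s_1$ of some $H^{\otimes n_1}$ on $X$ which satisfies \eqref{EqVanishing} in characteristic zero.

Let $s_2$ be the norm of $s_1$ from $X^\circ$ to $\mathcal M_{g,\Q}$. It is a non-zero section of $H^{\otimes n}$ with $n=mn_1$. Let $\gamma$ be an arc of $\Mb_g$ of characteristic zero. A ramified extension multiplies both sides of \eqref{EqVanishing} by the same number. So we may assume that the generic point of $\gamma$ has $m$ lifts to $X^\circ$. They extend to arcs $\gamma_1,\dots,\gamma_m$ of $X$, all with graph $\Gamma_\gamma$. Thus
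\[
(\kappa-\epsilon)\ord_\gamma(s_2)=(\kappa-\epsilon)\sum_{j=1}^m\ord_{\gamma_j}(s_1)\ge n\kappa\,\lambda(\Gamma_\gamma)\ge0.
\]
In particular $s_2$ has no pole along the boundary, so it is regular on $\Mb_{g,\Q}$.

The stack $\Mb_g$ is proper and flat over $\Z$. Hence $H^0(\Mb_g,H^{\otimes n})$ is a lattice in $H^0(\Mb_{g,\Q},H^{\otimes n})$. Let $s$ be a rational multiple of $s_2$ which is a primitive vector of this lattice. Along arcs of characteristic zero, $s$ and $s_2$ have the same order. So (i) follows from Proposition~\ref{PropTransfer}.

If $s$ vanished on $\Mb_{g,\F_p}$, it would be divisible by $p$ in the lattice. So its reduction is non-zero. The fiber $\Mb_{g,\F_p}$ is smooth and irreducible \cite[\S5]{DM}, which gives (ii).
\end{proof}

\section{Proof of the main results}\label{SectionProof}
The height $\hF$ is non-negative over function fields and bounded below over $\Qb$. Each of our inequalities therefore persists when $\epsilon$ decreases, and it suffices to treat rational $\epsilon$.

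\subsection{Proof of the equivalence}
\begin{proof}[Proof of Theorem~\ref{ThmEquivalence}]
Fix rational numbers $0<\epsilon<\epsilon_1<\epsilon_0$.

\smallskip\noindent\emph{(a) implies (b).}
For a closed subset $Z\subseteq V$, let $\overline Z$ be its closure in $V_\Z$. We claim that there is an integer $N\ge1$ such that $\hG\ge\epsilon\hF$ for all curves over function fields lying in $\overline Z[1/N]$.

We use Noetherian induction, and may assume that $Z$ is irreducible. If $Z$ is a point, the curves in question are isotrivial and both heights vanish.

Otherwise choose a family $(X,D,\CC)$ dominating $Z$, as in \S\ref{SectionAdelic}. By (a) for $\epsilon_1$ and Lemmas~\ref{LemmaPsef}(i) and \ref{LemmaBig}(ii), there is a non-zero section $s$ on $X$ satisfying \eqref{EqVanishing} in characteristic zero. Extend the family and $s$ over some $\Z[1/N]$. By Proposition~\ref{PropTransfer}, the extended section satisfies \eqref{EqVanishing} for all arcs.

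The image of $X^\circ\cap\{s\ne0\}$ in $M_g$ is constructible and contains the generic point of $Z$. So it contains a non-empty open subset $W$ of $\overline Z$. A curve over $\overline K$ lying in $W$ comes from a $\overline K$-point of $X^\circ\cap\{s\ne0\}$. It satisfies the inequality by Lemma~\ref{LemmaSectionToHeight}. Away from finitely many primes, $\overline Z\setminus W$ is the closure of a proper closed subset of $Z$. The claim follows by induction.

Taking $Z=V$, we obtain the inequality on $V_\Z[1/N]$ for some $N$. It remains to treat the primes dividing $N$. By (a) we have $\epsilon<\epsilon_g$, so Theorem~\ref{ThmForm} provides a form $s$. Its non-vanishing locus defines an open subset $U_s\subseteq M_g$ which is dense in every fiber. The inequality holds on $U_s$ by Lemma~\ref{LemmaSectionToHeight}. Put
\[
U=V_\Z[1/N]\cup(V_\Z\cap U_s).
\]
The fibers of $M_g\setminus V_\Z$ over $\Spec\Z$ have dimension less than $3g-3$. Hence $U$ is dense in every fiber, and $U_\Q=V$.

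\smallskip\noindent\emph{(b) implies (c).}
The open sets $U$ and $V_\Z$ have the same generic fiber, so they agree away from finitely many primes.

\smallskip\noindent\emph{(c) implies (a).}
Let $C/\overline{\Q(t)}$ lie in $V$. Spread it out by Lemma~\ref{LemmaSpread}, with $\Omega=\Qb$. After localizing $S$, we may assume that the curves given by all geometric fibers lie in $V_\Z$. The ring $S$ has a homomorphism to $\overline\F_p$ for almost all $p$. Thus (c) for $\epsilon_1$ gives $\hG(C)\ge\epsilon_1\hF(C)$.

Let $Z\subseteq V$ be closed and irreducible of positive dimension. Apply Lemmas~\ref{LemmaPsef}(ii) and \ref{LemmaBig}(i) to a family dominating $Z$. They show that $\hG-\epsilon\hF$ is bounded below on the $\Qb$-points of a dense open subset of $Z$. Noetherian induction gives (a).
\end{proof}

\subsection{Proof of the height inequality and the Northcott property}
\begin{proof}[Proof of Theorem~\ref{ThmMain}]
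By \eqref{EqGZ}, statement (a) of Theorem~\ref{ThmEquivalence} holds for $V=M_g^{\amp}$ and some $\epsilon_0>0$. Statement (b) gives $U$ and $\epsilon'>0$ with $\hG\ge\epsilon'\hF$ on $U$. By \eqref{EqBasePoint}, we may take $\epsilon=\min\{\epsilon',a_g,b_g\epsilon'\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorNorthcott}]
A non-isotrivial curve has $\hF>0$, and a torsion cycle has height zero. This proves the first part.

For the second part, Theorem~\ref{ThmMain} bounds $\hF(C)$ and $\hN(e-\xi)$. As recalled in \S\ref{SectionGraphs}, $\hF(C)$ is an ample Weil height of the moduli point of the Jacobian. Northcott's theorem over $K$ and Torelli's theorem leave finitely many curves $C$.

Fix a model of each of them. Since $C$ has finitely many automorphisms, $e$ has bounded degree on that model. Northcott's theorem on the Jacobian then leaves finitely many $e$.
\end{proof}

\subsection{The best constants}
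\begin{proof}[Proof of Theorem~\ref{ThmConstants}]
We have $\epsilon_g>0$ by \eqref{EqGZ}. Theorem~\ref{ThmForm} and Lemma~\ref{LemmaSectionToHeight} give $\epsilon_g(p)\ge\epsilon_g$ for all $p$.

Let $\epsilon>\epsilon_g$ be rational, and let $X$ be a family dominating $M_{g,\Q}$ as in \S\ref{SectionAdelic}. Condition $(P_\epsilon)$ fails, since otherwise Lemma~\ref{LemmaBig}(i) would give $\epsilon_g\ge\epsilon$. By \cite[Thm.~0.2]{BDPP}, some $N^+(\epsilon,\delta)$ has negative degree on a covering family of curves.

Let $B$ be the normalization of the geometric generic member of this family. Its generic point maps to the generic point of $X$. By \eqref{EqDegreeBound}, the curve $C$ over the function field of $B$ satisfies $\hG(C)<\epsilon\hF(C)$.

Spread it out to $\CC_S\to B_S$ by Lemma~\ref{LemmaSpread}. Let $B_S^\circ\subseteq B_S$ be the open set over which $\CC_S$ is smooth. The morphism $B_S^\circ\to M_g$ is dominant, so its image contains a non-empty open set $W$. For almost all $p$, the set $W_{\F_p}$ is dense in $M_{g,\F_p}$.

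Fix such a $p$, and let $V'\subseteq M_{g,\F_p}$ be any dense open subset. Some $\overline\F_p$-point of $B_S^\circ$ maps to $V'$. The fiber of $B_S$ through that point gives a curve over $\overline{\F_p(t)}$ which lies in $V'$ and satisfies $\hG<\epsilon\hF$. Hence $\epsilon_g(p)\le\epsilon$ for almost all $p$. Letting $\epsilon$ decrease to $\epsilon_g$ completes the proof.
\end{proof}

\section{A discussion on number fields}\label{SectionDiscussion}
Over function fields our inequality has no error term. The corresponding statement over number fields would follow from a positive answer to Yuan's question on the arithmetic bigness of $\overline G$ \cite[\S3.3]{Yu}.

\begin{conj}\label{ConjBig}
For every $g\ge3$ there are a dense open $V\subseteq M_{g,\Q}$ and $\epsilon>0$ such that $\hG\ge\epsilon\max\{1,\hF\}$ on $V(\Qb)$.
\end{conj}

We do not prove this conjecture. Our method does remove the finite places from the problem, because Proposition~\ref{PropTransfer} also covers arcs of mixed characteristic.

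Let $C$ be a curve with stable reduction over a number field $K$. Then \eqref{EqHeightFormula} becomes
\[
\hG(C)=\kappa\hF(C)-\frac{\kappa}{[K:\Q]}\Bigl(\sum_{v\nmid\infty}\lambda(\Gamma_v)\log Nv+\sum_{\sigma\colon K\to\mathbb C}\lambda(C_\sigma)\Bigr),
\]
where $\lambda(C_\sigma)$ is Zhang's archimedean invariant \cite[\S1.4]{Zh10}. Let $\|\cdot\|$ be the metric on $H$ which defines $\hF$.

\begin{prop}
Let $\epsilon$, $n$ and $s$ be as in Theorem~\ref{ThmForm}. On the locus of $M_g(\mathbb C)$ where $s\ne0$, put
\[
f=-\frac{\kappa-\epsilon}{n}\log\|s\|-\kappa\lambda.
\]
If $s(C)\ne0$, then
\[
\hG(C)\ge\epsilon\,\hF(C)+\frac1{[K:\Q]}\sum_{\sigma\colon K\to\mathbb C}f(C_\sigma).
\]
\end{prop}
\begin{proof}
We have
\[
n[K:\Q]\,\hF(C)=\sum_{v\nmid\infty}\ord_v(s)\log Nv-\sum_\sigma\log\|s\|(C_\sigma).
\]
Multiply by $(\kappa-\epsilon)/n$, apply \eqref{EqVanishing} at each finite place, and substitute in the formula for $\hG(C)$.
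\end{proof}

Conjecture~\ref{ConjBig} would therefore follow from the existence of one such form $s$ with $\inf f>0$. Our argument gives no control on this infimum.

\end{document}
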